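\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A short proof of pathwise uniqueness by noise]
{A short proof of pathwise uniqueness by noise for singular stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pathwise uniqueness theorem of Addona, Bignamini, Orrieri and Scarpa for stochastic evolution equations with a locally H\"older drift in differential form. It rests on two elementary estimates: a gradient bound, obtained by reflecting the noise in one direction, and an $L^2$ bound for time integrals in terms of conditional expectations. The argument also removes from the theorem the additional trace condition, the restrictions on the H\"older exponent, and the smallness assumption in the critical case.
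\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns pathwise uniqueness for the equation
\begin{equation}\label{SDE}
\d X+AX\,\d t=B(X)\,\d t+A^{-\delta}\,\d W\,,\qquad X(0)=x\,,
\end{equation}
on a separable Hilbert space $H$. Here $A$ is positive and self-adjoint, $W$ is a cylindrical Wiener process, and the drift
\[
B:D(A^\alpha)\to D(A^{-\beta})\,,\qquad \alpha,\beta\ge0\,,\quad \alpha+\beta<1\,,
\]
is $\theta$-H\"older continuous on bounded sets. Without noise, such an equation may have several solutions. Addona, Bignamini, Orrieri and Scarpa \cite{ABOS} proved that the noise restores pathwise uniqueness in a large range of parameters. Our aim is a much shorter proof of their theorem, which turns out to need fewer hypotheses.

\subsection{Recent literature}
Uniqueness by noise goes back to \cite{Zv,Ve} for SDEs and to \cite{GP} for SPDEs. For $\alpha=\beta=0$, Da Prato and Flandoli \cite{DF} treated H\"older drifts under a summability condition on the components of $B$; see \cite{AB} for later work in this direction. For drifts in differential form, weak uniqueness was studied in \cite{Pr,BOS}.

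The closest works to ours are \cite{ABOS} and \cite{ABGS}. The first applies the It\^o--Tanaka trick \cite{FGP} to a family of finite-dimensional elliptic Kolmogorov equations, one for each eigenvalue of $A$, and estimates their solutions up to second order. The second, by Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov, deals with $\alpha=\beta=0$ and bounded $B$. It uses stochastic sewing, Gaussian four-point estimates and Lasry--Lions approximation, and also gives strong existence. We know of no proof of the theorem of \cite{ABOS} other than the original one.

\subsection{Discussion on the main results}\label{ssec:disc}
The standing assumptions of \cite{ABOS} include $\beta+\delta\le\frac12$. The pathwise uniqueness result \cite[Thm.~3]{ABOS} requires in addition that
\begin{enumerate}[label=(\alph*)]
\item $A^{-(1+\theta)+2\beta+2(1-\theta)\delta+2\theta\alpha+2\varepsilon}$ is of trace class for some $\varepsilon\in(0,1)$;
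\item $(1-\theta)(\delta-\alpha)<\frac\theta2$;
\item $B$ is uniformly close to a constant, if $\beta+\delta=\frac12$;
\item $\theta\alpha+(1-\theta)\delta<\frac\theta2$, if $\delta\ge0$ and the initial datum is only in $H$.
\end{enumerate}
Theorem~\ref{th:path} below reaches the same conclusions from the single inequality
\begin{equation}\label{cond}
(1-\theta)\Big(\beta+\delta-\frac12\Big)<\theta\min\Big\{\frac12\,,\,1-\alpha-\beta\Big\}\,,
\end{equation}
which always holds when $\beta+\delta\le\frac12$. Theorem~\ref{th:dep} contains the continuous dependence result \cite[Thm.~2]{ABOS}. We do not discuss existence.

\subsection{Main novelties}
The main novelty is the proof. It uses no estimate of second derivatives, no fixed point in H\"older spaces, and no existence or Yamada--Watanabe theorem for the SPDE. One argument covers the subcritical and the critical case, every $\alpha$, and both classes of initial data. As a by-product, (a)--(d) are all superfluous; the removal of (c) is posed as an open problem in \cite{ABOS}. Moreover, \eqref{cond} allows $\beta+\delta>\frac12$.

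\subsection{Technical strategy}
As in \cite{AB,ABOS}, we project a given solution on finitely many modes. We regard the projection as a solution of an SDE with a smooth drift $b$ and a small forcing term. It then suffices to prove a stability estimate for this SDE which depends neither on the dimension nor on the derivatives of $b$. There are two ingredients.

The first is a Lipschitz bound for $x\mapsto\E\,b(U^x(t))$, where $U^x$ solves the \emph{nonlinear} SDE (Proposition~\ref{prop:grad}). We use the reflection coupling of Lindvall and Rogers \cite{LR}. It is a classical route to gradient estimates \cite{Cr,PW}, and was applied to SPDEs in \cite{DDT,Wa}. We give both coupled processes the same nonlinear drift term, so that their difference is an explicit scalar martingale times a deterministic vector.

The second is an inequality for $\int F\,\d r$ that involves only conditional expectations of $F$ (Lemma~\ref{lem:mart}). It replaces the stochastic integral of the It\^o--Tanaka trick, which is where second derivatives enter in \cite{ABOS}. It is a variant of the martingale decompositions of McLeish \cite{Mc} and Maxwell and Woodroofe \cite{MW}, and a close relative of the stochastic sewing lemma \cite{Le} and its shifted form \cite{Ge}.

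Finally, we measure the difference of two solutions in $D(A^{\frac12-\beta})$. Auxiliary Sobolev norms are also used in \cite{ABOS,ABGS}.

\subsection{Structure of the paper}
Section~\ref{sec:main} contains the assumptions and the statements. The finite-dimensional estimates are proved in Section~\ref{sec:fd}, and the theorems are deduced from them in Section~\ref{sec:proof}. Section~\ref{sec:ex} gives examples.

\section{Assumptions and main results}\label{sec:main}

\subsection{Notation}
We write $a^+:=\max\{a,0\}$. For Hilbert spaces $K_1,K_2$, the space $C^\theta_b(K_1;K_2)$ consists of the bounded $\theta$-H\"older maps, and $C^\theta_{\rm loc}(K_1;K_2)$ of the maps that are bounded and $\theta$-H\"older on every ball. Filtrations $(\mathcal F_t)_{t\ge0}$ satisfy the usual conditions, and $\E_q:=\E[\,\cdot\,|\mathcal F_q]$.

\subsection{Assumptions}
We work under the following hypotheses.
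\begin{enumerate}[start=0,label={(H\arabic*)}]
\item\label{H0} $H$ is a real separable Hilbert space with scalar product $(\cdot,\cdot)$.
\item\label{H1} $A$ is self-adjoint on $H$, with an orthonormal basis of eigenvectors $(e_k)_{k\ge1}$ and eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$.
\item\label{H2} $\alpha,\beta\ge0$, $\alpha+\beta<1$ and $\delta\in\R$.
\item\label{H3} $A^{-(1+2\delta)+2\alpha+\eta}$ is of trace class for some $\eta\in(0,1)$.
\item\label{H4} $B\in C^\theta_{\rm loc}(D(A^\alpha);D(A^{-\beta}))$ for some $\theta\in(0,1)$.
\end{enumerate}
These are the assumptions (H0)--(H4) of \cite{ABOS}, except that our \ref{H2} is weaker. Assumption \ref{H3} ensures that the stochastic convolution is continuous in $D(A^\alpha)$; it enters none of our estimates.

For $\sigma\in\R$, the norm of $D(A^\sigma)$ is $\|z\|_\sigma:=\|A^\sigma z\|_H$. For a random variable $\zeta$ we put $\tn{\zeta}_\sigma:=(\E\|\zeta\|_\sigma^2)^{1/2}$. The spectral theorem gives, with $C=C(\sigma,s,\lambda_1)$,
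\begin{equation}\label{smooth}
\|e^{-tA}z\|_\sigma\le C\,t^{-(\sigma-s)^+}\|z\|_s\,,\qquad t>0\,,\quad\sigma,s\in\R\,.
\end{equation}
The exponent that governs the proof is
\[
\omega_s:=\theta(\alpha-s)^++(1-\theta)\Big(\frac12+(\delta-s)^+\Big)>0\,,\qquad s\in\R\,.
\]
Note that $s\mapsto\omega_s$ is nonincreasing, while $s\mapsto\omega_s+s$ is nondecreasing.

\subsection{Main results}
The notions of solution and of uniqueness are those of \cite{ABOS}.

\begin{defn}
A weak mild solution to \eqref{SDE} with initial datum $x\in H$ is a pair $(X,W)$ on a filtered probability space with the following properties. The process $W$ is a cylindrical $(\mathcal F_t)$-Wiener process, and $X$ is progressively measurable. Almost surely, $X$ belongs to $C^0([0,\infty);H)\cap C^0((0,\infty);D(A^\alpha))$, also to $C^0([0,\infty);D(A^\alpha))$ if $x\in D(A^\alpha)$, and
\begin{equation}\label{mild}
X(t)=e^{-tA}x+\int_0^te^{-(t-r)A}B(X(r))\,\d r+\int_0^te^{-(t-r)A}A^{-\delta}\,\d W(r)
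\end{equation}
for all $t\ge0$, the first integral being a Bochner integral in $H$.

Pathwise uniqueness holds with initial data in $H_0\subseteq H$ if $X$ and $Y$ are indistinguishable whenever $(X,W)$ and $(Y,W)$ are weak mild solutions on the same filtered space with the same datum in $H_0$.
\end{defn}

\begin{theorem}[Continuous dependence]\label{th:dep}
Assume \ref{H0}--\ref{H4} and $B\in C^\theta_b(D(A^\alpha);D(A^{-\beta}))$. Let $T>0$, and let $s$ satisfy
\begin{equation}\label{cond_s}
s\ge-\beta\,,\qquad \omega_s<\frac12\,,\qquad \omega_s+s+\beta<1\,.
\end{equation}
There is a constant $C$, depending only on $\alpha,\beta,\delta,\theta,s,\lambda_1,T$ and the H\"older seminorm of $B$, such that
\[
\sup_{t\in[0,T]}\tn{X(t)-Y(t)}_s\le C\|x-y\|_s
\]
for all weak mild solutions $(X,W)$, $(Y,W)$ on the same filtered space whose data $x,y\in H$ satisfy $x-y\in D(A^s)$.
\end{theorem}

\begin{theorem}[Pathwise uniqueness]\label{th:path}
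Assume \ref{H0}--\ref{H4} and \eqref{cond}; the latter holds in particular if $\beta+\delta\le\frac12$. Then pathwise uniqueness holds for \eqref{SDE} with initial data in $D(A^\alpha)$. If $B\in C^\theta_b(D(A^\alpha);D(A^{-\beta}))$, it holds with initial data in $H$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:path} contains \cite[Thm.~3]{ABOS}, where $\beta+\delta\le\frac12$ is assumed. In \cite[Thm.~2]{ABOS} one takes $s\in[-\beta,\alpha]$ and assumes, in our notation, that $\omega_s<\frac12$ and that $A^{2(\omega_s+s+\beta-1+\varepsilon)}$ is of trace class for some $\varepsilon>0$. This implies \eqref{cond_s}, so that result is contained in Theorem~\ref{th:dep}.
\end{remark}

\section{The finite-dimensional equation}\label{sec:fd}
In this section we fix $T,L>0$, an exponent $s$ satisfying \eqref{cond_s}, and $n\ge1$. We set $H_n:=\operatorname{span}\{e_1,\dots,e_n\}$ and $\nu:=\omega_s+s+\beta$. By the monotonicity properties of $\omega$,
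\begin{equation}\label{order}
\omega_s\le\omega_{-\beta}\le\nu<1\,,\qquad 0\le s+\beta\le\nu\,.
\end{equation}
Let $b:H_n\to H_n$ be smooth, bounded together with all its derivatives, and such that
\begin{equation}\label{holder}
\|b(x)-b(y)\|_{-\beta}\le L\|x-y\|_\alpha^\theta\,,\qquad x,y\in H_n\,.
\end{equation}
The letter $C$ denotes constants that depend only on $\alpha,\beta,\delta,\theta,s,\lambda_1,T,L$. In particular, they do not depend on $n$, nor otherwise on $b$.

We use the singular Gronwall lemma \cite[Sec.~1.2.1 and Lem.~7.1.1]{He} in the following form. Let $\mu,\mu'\in[0,1)$ and $a,c\ge0$, and let $\psi\ge0$ be bounded and measurable. If
\[
\psi(t)\le a\,t^{-\mu}+c\int_0^t r^{-\mu'}\psi(t-r)\,\d r\qquad\text{for all }t\in(0,T]\,,
\]
then $\psi(t)\le Ka\,t^{-\mu}$ on $(0,T]$, with $K=K(c,\mu,\mu',T)$.

\subsection{The transition semigroup}
Let $W$ be a standard $(\mathcal F_t)$-Wiener process in $H_n$, and let $f$ be a bounded progressively measurable $H_n$-valued process. We consider
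\begin{equation}\label{fd}
\d U+AU\,\d t=(b(U)+f)\,\d t+A^{-\delta}\,\d W\,,\qquad U(0)=x\in H_n\,.
\end{equation}
For each sample point this is an integral equation with Lipschitz coefficients, so it has a unique solution. Let $U^x$ be the solution with $f=0$, and set
\[
u(t,x):=\E\,b(U^x(t))\,.
\]
Since $b$ is smooth with bounded derivatives, it is classical \cite[Ch.~5]{Fr} that $u\in C^{1,2}([0,T]\times H_n;H_n)$, that $Du$ is bounded, and that, componentwise,
\[
\partial_tu=\tfrac12\Tr[A^{-2\delta}D^2u]+Du\,[b(x)-Ax]\,,\qquad u(0,\cdot)=b\,.
\]
These facts are used only qualitatively. If $U$ solves \eqref{fd}, It\^o's formula for $r\mapsto u(t-r,U(r))$ gives
\begin{equation}\label{duhamel}
\E_q\,b(U(t))=u(t-q,U(q))+\E_q\int_q^tDu(t-r,U(r))[f(r)]\,\d r\,,\qquad0\le q\le t\le T\,.
\end{equation}

\begin{proposition}\label{prop:grad}
For $\sigma\in\{s,-\beta\}$, $t\in(0,T]$ and $x,z\in H_n$,
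\[
\|u(t,x+z)-u(t,x)\|_{-\beta}\le C\,t^{-\omega_\sigma}\|z\|_\sigma\,.
\]
\end{proposition}

\begin{proof}
\underline{\sc Step 1.} We construct the coupling. Let $z\ne0$ and $U:=U^x$. Set $z_t:=e^{-tA}z$, and let $\xi_t:=A^\delta z_t/\|z_t\|_\delta$, a unit vector of $H_n$. Define
\begin{gather*}
M_t:=1-2\int_0^t\frac{(\xi_r,\d W(r))}{\|z_r\|_\delta}\,,\qquad
\tau:=\inf\{t\ge0:M_t=0\}\,,\qquad \rho_t:=M_{t\wedge\tau}\,,\\
\widetilde W(t):=W(t)-2\int_0^{t\wedge\tau}\xi_r\,(\xi_r,\d W(r))\,.
\end{gather*}
The process $\widetilde W$ is the integral of orthogonal matrices against $W$, hence an $(\mathcal F_t)$-Wiener process by L\'evy's theorem. By construction, $z_t\,\d\rho_t=A^{-\delta}(\d\widetilde W-\d W)$. Therefore $V(t):=U(t)+\rho_tz_t$ satisfies
\[
\d V+AV\,\d t=b(U)\,\d t+A^{-\delta}\,\d\widetilde W\,,\qquad V(0)=x+z\,.
\]
That is, $V$ solves \eqref{fd} with noise $\widetilde W$ and forcing $f:=b(U)-b(V)$.

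The martingale $M$ is a Brownian motion started at $1$ and run with the deterministic clock
\[
v_t:=4\int_0^t\|z_r\|_\delta^{-2}\,\d r\ \ge\ C^{-1}t^{1+2(\delta-\sigma)^+}\|z\|_\sigma^{-2}\,,
\]
where the inequality comes from \eqref{smooth}. By the reflection principle, $\P(\tau>t)=\P(|M_t-1|<1)\le v_t^{-1/2}$. Since $\rho_t\ge0$, $\E\rho_t=1$ and $\rho_t=0$ on $\{\tau\le t\}$, H\"older's inequality gives $\E\rho_t^\theta\le\P(\tau>t)^{1-\theta}$. Hence, by \eqref{holder} and \eqref{smooth},
\begin{equation}\label{coupling}
\E\|f(t)\|_{-\beta}\le L\|z_t\|_\alpha^\theta\,v_t^{-\frac{1-\theta}2}\le C\,t^{-\omega_\sigma}\|z\|_\sigma\,.
\end{equation}

\underline{\sc Step 2.} Let $G_\sigma(t)$ be the Lipschitz constant of $u(t,\cdot)$ from $\|\cdot\|_\sigma$ to $\|\cdot\|_{-\beta}$. It is a bounded, lower semicontinuous function of $t\in[0,T]$. Applying \eqref{duhamel} to $V$ with $q=0$, and using $u(t,x)=\E\,b(U(t))$, we get
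\[
u(t,x)-u(t,x+z)=\E f(t)+\E\int_0^tDu(t-r,V(r))[f(r)]\,\d r\,.
\]
By \eqref{coupling}, it follows that
\[
G_\sigma(t)\le C\,t^{-\omega_\sigma}+C\int_0^tr^{-\omega_\sigma}G_{-\beta}(t-r)\,\d r\,.
\]
For $\sigma=-\beta$, the Gronwall lemma gives $G_{-\beta}(t)\le Ct^{-\omega_{-\beta}}$, since $\omega_{-\beta}<1$. For $\sigma=s$, the integral is then at most $Ct^{1-\omega_{-\beta}-\omega_s}\le Ct^{-\omega_s}$.
\end{proof}

\subsection{A martingale inequality}
In the next lemma $K$ is a Euclidean space, and $\tn{\cdot}$ is the norm of $L^2(\Omega;K)$.

\begin{lemma}\label{lem:mart}
Let $p\in(1,2]$ and $0\le\omega<1-\frac1p$. Let $F:[0,t]\to L^2(\Omega;K)$ be continuous and adapted, and suppose that, for some $\phi\in L^p(0,t)$,
\[
\tn{\E_qF(r)}\le(r-q)^{-\omega}\phi(r)\qquad\text{whenever }0\le q<r<t\,.
\]
Then, with a constant $c$ depending only on $p$ and $\omega$,
\[
\tn{\textstyle\int_0^tF(r)\,\d r}\le c\,t^{1-\frac1p-\omega}\|\phi\|_{L^p(0,t)}\,.
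\]
\end{lemma}

\begin{proof}
For $k\ge1$ put $h_k:=2^{-k}t$ and
\[
D_k(r):=\E_{(r-h_k)^+}F(r)-\E_{(r-2h_k)^+}F(r)\,.
\]
By martingale convergence, $r\mapsto D_k(r)$ has one-sided limits in $L^2$, so it is Bochner integrable. Since $\tn{F(r)-\E_{(r-h)^+}F(r)}\le\tn{F(r)-F((r-h)^+)}$, we have
\[
F(r)=\E_0F(r)+\sum_{k\ge1}D_k(r)
\]
in $L^2$, uniformly in $r$. The first term contributes at most $\int_0^tr^{-\omega}\phi(r)\,\d r$, which obeys the claimed bound by H\"older's inequality.

If $r\le h_k$, then $D_k(r)=0$. Otherwise, $D_k(r)$ is an orthogonal projection of $\E_{r-h_k}F(r)$. In both cases $\tn{D_k(r)}\le h_k^{-\omega}\phi(r)$. Moreover, if $r'\ge r+h_k$, then $D_k(r)$ is $\mathcal F_{(r'-2h_k)^+}$-measurable, and is therefore orthogonal to $D_k(r')$. Expanding the square and using Young's convolution inequality, which applies because $p\le2$, we obtain
\[
\tn{\textstyle\int_0^tD_k(r)\,\d r}^2
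\le h_k^{-2\omega}\iint_{|r-r'|<h_k}\phi(r)\phi(r')\,\d r\,\d r'
\le h_k^{-2\omega}(2h_k)^{2-\frac2p}\|\phi\|_{L^p(0,t)}^2\,.
\]
Take square roots and sum the geometric series over $k$.
\end{proof}

\subsection{Uniform estimates}
We combine the two ingredients.

\begin{proposition}\label{prop:stab}
Let $U,V$ solve \eqref{fd} with the same $W$, with data $x,y\in H_n$ and with forcings $f,g$, respectively. Then
\[
\sup_{t\in[0,T]}\tn{U(t)-V(t)}_s\le C\big(\|x-y\|_s+\varepsilon\big)\,,
\]
where
\[
\varepsilon:=\sup_{t\in[0,T]}\int_0^t(t-r)^{-\nu}\big(\tn{f(r)}_{-\beta}+\tn{g(r)}_{-\beta}\big)\,\d r\,.
\]
\end{proposition}

\begin{proof}
Set $Z:=U-V$, $\Delta:=b(U)-b(V)$ and $m(t):=\sup_{r\le t}\tn{Z(r)}_s$. The function $m$ is bounded, because $b,f,g$ are. Subtract the identities \eqref{duhamel} for $U$ and for $V$. Apply Proposition~\ref{prop:grad} with $\sigma=s$ to the first term, and with $\sigma=-\beta$ to the integrals. Since $\omega_{-\beta}\le\nu$, for $0\le q<r\le T$ we get
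\begin{equation}\label{condexp}
\tn{\E_q\Delta(r)}_{-\beta}\le C(r-q)^{-\omega_s}\tn{Z(q)}_s+C\varepsilon
\le C(r-q)^{-\omega_s}\big(m(r)+\varepsilon\big)\,.
\end{equation}
Now fix $t\in(0,T]$ and write
\[
Z(t)=e^{-tA}(x-y)+\int_0^te^{-(t-r)A}(f(r)-g(r))\,\d r+\int_0^tF(r)\,\d r\,,
\]
where $F(r):=e^{-(t-r)A}\Delta(r)$. By \eqref{smooth} and \eqref{order}, the first two terms are at most $C(\|x-y\|_s+\varepsilon)$ in the norm $\tn{\cdot}_s$. By \eqref{smooth} and \eqref{condexp}, $F$ satisfies the hypothesis of Lemma~\ref{lem:mart} in $K=(H_n,\|\cdot\|_s)$, with $\omega=\omega_s$ and
\[
\phi(r)=C(t-r)^{-(s+\beta)}\big(m(r)+\varepsilon\big)\,.
\]
Condition \eqref{cond_s} allows us to choose $p$ with
\[
\max\Big\{\frac12\,,\,s+\beta\Big\}<\frac1p<1-\omega_s\,.
\]
Then $p(s+\beta)<1$, and the lemma yields
\[
\tn{Z(t)}_s^p\le C\big(\|x-y\|_s+\varepsilon\big)^p+C\int_0^tr^{-p(s+\beta)}m(t-r)^p\,\d r\,.
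\]
The right-hand side is nondecreasing in $t$, so it also bounds $m(t)^p$. The Gronwall lemma concludes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Finite-dimensional approximation}
Let $P_n$ be the projection on $H_n$. On every $D(A^\sigma)$ it is a contraction, and it converges strongly to the identity.

\begin{proposition}\label{prop:stop}
Assume \ref{H0}--\ref{H4} and \eqref{cond_s}. Let $(X,W)$, $(Y,W)$ be weak mild solutions on the same filtered space, with data $x,y\in H$ such that $x-y\in D(A^s)$. Let $\bar B\in C^\theta_b(D(A^\alpha);D(A^{-\beta}))$ have H\"older seminorm at most $L$. Let $\tau$ be a stopping time such that, almost surely, $B(X(t))=\bar B(X(t))$ and $B(Y(t))=\bar B(Y(t))$ for $0<t<\tau$. Then
\[
\tn{\one_{\{t\le\tau\}}(X(t)-Y(t))}_s\le C\|x-y\|_s\,,\qquad t\in[0,T]\,,
\]
with the constant $C$ of Proposition~\ref{prop:stab}.
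\end{proposition}

\begin{proof}
Let $\varphi_n$ be a smooth probability density on $H_n$ supported in $\{\|z\|_\alpha\le\frac1n\}$, and set
\[
b_n(w):=\int_{H_n}P_n\bar B(w-z)\varphi_n(z)\,\d z\,,\qquad w\in H_n\,.
\]
This map is smooth, bounded together with all its derivatives, and satisfies \eqref{holder}. Define
\[
f_n(t):=\one_{\{0<t<\tau\}}\big(P_n\bar B(X(t))-b_n(P_nX(t))\big)\,,
\]
and define $g_n$ in the same way from $Y$. We have $\|f_n(t)\|_{-\beta}\le2\sup\|\bar B\|_{-\beta}$ and, for every $t>0$,
\[
\|f_n(t)\|_{-\beta}\le L\Big(\|X(t)-P_nX(t)\|_\alpha+\frac1n\Big)^\theta\to0\qquad\text{almost surely.}
\]
The same holds for $g_n$. By dominated convergence, $\tn{f_n}_{-\beta}+\tn{g_n}_{-\beta}\to0$ in $L^\ell(0,T)$ for every $\ell<\infty$. Since $\nu<1$, H\"older's inequality shows that the corresponding quantity $\varepsilon_n$ of Proposition~\ref{prop:stab} tends to $0$.

Let $U_n,V_n$ solve \eqref{fd} on $[0,T]$ with drift $b_n$, noise $P_nW$, data $P_nx,P_ny$ and forcings $f_n,g_n$. Applying $P_n$ to \eqref{mild}, we see that $P_nX$ solves the same equation as $U_n$ up to time $\tau$. As $b_n$ is Lipschitz, $U_n=P_nX$ on $[0,\tau\wedge T]$, and likewise $V_n=P_nY$. Proposition~\ref{prop:stab} therefore gives
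\[
\tn{\one_{\{t\le\tau\}}P_n(X(t)-Y(t))}_s\le C\big(\|x-y\|_s+\varepsilon_n\big)\,.
\]
Let $n\to\infty$ and use monotone convergence.
\end{proof}

\subsection{Continuous dependence and pathwise uniqueness}

\begin{proof}[Proof of Theorem~\ref{th:dep}]
Apply Proposition~\ref{prop:stop} with $\bar B=B$ and $\tau=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:path}]
Take $s:=\frac12-\beta$. Then \eqref{cond_s} reduces to $\omega_s<\frac12$, that is, to
\[
(1-\theta)\Big(\beta+\delta-\frac12\Big)^+<\frac\theta2-\theta\Big(\alpha+\beta-\frac12\Big)^+=\theta\min\Big\{\frac12\,,\,1-\alpha-\beta\Big\}\,.
\]
The right-hand side is positive, so this is equivalent to \eqref{cond}. Let $(X,W)$ and $(Y,W)$ be solutions with the same datum $x$. By continuity of the paths, it suffices to show that $X(t)=Y(t)$ almost surely for each $t$.

If $B\in C^\theta_b(D(A^\alpha);D(A^{-\beta}))$ and $x\in H$, this follows from Theorem~\ref{th:dep}.

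If $x\in D(A^\alpha)$, let $\Pi_N$ be the radial projection on the closed ball of radius $N$ in $D(A^\alpha)$. It is $1$-Lipschitz, so $\bar B:=B\circ\Pi_N$ is bounded and $\theta$-H\"older by \ref{H4}. Apply Proposition~\ref{prop:stop} with this $\bar B$ and with
\[
\tau_N:=\inf\big\{t\ge0:\max\{\|X(t)\|_\alpha,\|Y(t)\|_\alpha\}\ge N\big\}\,.
\]
It gives $X(t)=Y(t)$ almost surely on $\{t\le\tau_N\}$. The paths are continuous in $D(A^\alpha)$, so $\tau_N\to\infty$ almost surely, and the proof is complete.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Heat equations with perturbations}
Let $A$ be the negative Dirichlet Laplacian on a smooth bounded domain or a cube $\mathcal O\subset\R^d$, and let $H=L^2(\mathcal O)$. For a $\theta$-H\"older function $F:\R\to\R$, consider
\[
\d X-\Delta X\,\d t=(-\Delta)^\beta F((-\Delta)^\alpha X)\,\d t+(-\Delta)^{-\delta}\,\d W\,.
\]
Assumption \ref{H4} holds by H\"older's inequality. Since $\lambda_k\asymp k^{2/d}$, assumption \ref{H3} amounts to $\delta>\frac d4+\alpha-\frac12$. Hence Theorem~\ref{th:path} applies for every $\theta\in(0,1)$ whenever
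\[
\frac d4+\alpha-\frac12<\delta\le\frac12-\beta\,.
\]
Such a $\delta$ exists if $\alpha+\beta<1-\frac d4$, whereas the pathwise result of \cite{ABOS} needs $\alpha+\beta<1-\frac d4(2-\theta)$.

For $\alpha=\beta=0$ and an arbitrary drift in $C^\theta_b(H;H)$, condition \eqref{cond} reads $(1-\theta)\delta<\frac12$. An admissible $\delta$ then exists for every $\theta$ if $d\le4$, and for $\theta>\frac{d-4}{d-2}$ if $d\ge5$. The table compares the resulting lower bounds on $\theta$ for pathwise uniqueness.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
d & 1,2 & 3 & 4 & 5 & 6 & 7 & \ge8\\ \hline\hline
\text{\cite{ABOS}} & 0 & \frac23 & - & - & - & - & -\\ \hline
\text{\cite{ABGS}} & 0 & \frac13 & \frac12 & \frac12 & \frac1{\sqrt2} & \frac{\sqrt3}2 & -\\ \hline
\text{Theorem~\ref{th:path}} & 0 & 0 & 0 & \frac13 & \frac12 & \frac35 & \frac{d-4}{d-2}\\ \hline
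\end{array}
\]
We do not claim that these thresholds are optimal.

\subsection{Other models}
Section~5 of \cite{ABOS} also treats fractional heat, Burgers, Navier--Stokes, Cahn--Hilliard and reaction-diffusion equations. For each of them it gives one range of parameters for weak uniqueness, in which the assumptions (H0)--(H4) of that paper hold, and a smaller one for pathwise uniqueness. By Theorem~\ref{th:path}, those assumptions alone give pathwise uniqueness with initial data in $D(A^\alpha)$.

\end{document}
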